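\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\sL{\mathscr L}
\def\eps{\varepsilon}

\title{Simple zeros of Epstein zeta functions\\ and a converse to the Bombieri--Hejhal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all zeros of the Epstein zeta function of an integral binary form are expected to be simple and to lie on the critical line. Bombieri and Hejhal proved this under the generalized Riemann hypothesis and a spacing hypothesis. We prove the simplicity unconditionally, on average over the class group: the proportion of simple zeros tends to $1$ as the exponent of the group grows. Under the generalized Riemann hypothesis alone, the average proportion of simple zeros on the line is at least $17/36-o(1)$. We also show that Montgomery's conjecture, that almost all zeros of these functions are on the line, implies that almost all zeros of the Riemann zeta function are simple and on the line.
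\end{abstract}

\begin{msc}
11E45, 11M26, 11M41.
\end{msc}

\section{Introduction and statement of results}

Throughout, $D<0$ is a fundamental discriminant and $Q$ is a positive definite integral binary quadratic form of discriminant $D$. The series
$$E(s,Q)=\sum_{(m,n)\ne(0,0)}Q(m,n)^{-s}\qquad(s=\sigma+it,\ \sigma>1)$$
continues meromorphically, and $(\sqrt{|D|}/2\pi)^s\Gamma(s)E(s,Q)$ is invariant under $s\mapsto1-s$. The number $N_Q(T)$ of its zeros $\beta+i\gamma$ with $T<\gamma\le2T$, counted with multiplicity, is asymptotic to $\pi^{-1}T\log T$.

If the class number $h=h(D)$ exceeds $1$, the Riemann hypothesis fails for $E(s,Q)$, as Davenport and Heilbronn \cite{DH} discovered. Each fixed strip inside $1/2<\sigma<1$ contains $\gg T$ of the zeros just counted (Voronin \cite{V}). Lee \cite{Le} found their asymptotic number, Gonek and Lee \cite{GL} obtained an error term, and Lamzouri \cite{La1} saved a power of $\log T$. See \cite{LL} for strips that approach the critical line.

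These zeros form a set of density zero. Montgomery conjectured that all but $o(T\log T)$ of the zeros of $E(s,Q)$ have $\beta=1/2$. The two main results in this direction are the following.

\begin{thmA}[Bombieri and Hejhal \cite{BH}]
Suppose that each $L$-function of an ideal class character of $\mathbb Q(\sqrt D)$ satisfies the Riemann hypothesis, and that the upper density of its gaps between zeros shorter than $\eps/\log T$ tends to $0$ with $\eps$. Then almost all zeros of $E(s,Q)$ are simple and on the critical line.
\end{thmA}

\begin{thmB}[Rezvyakova \cite{R2}]
A positive proportion of the zeros of $E(s,Q)$ are on the critical line.
\end{thmB}

Theorem B is proved by detecting sign changes, so it gives no simple zeros. The pair correlation method now shows unconditionally that two thirds of the zeros of $\zeta(s)$ are simple and critical \cite{AF}. Lamzouri \cite{La2} has used it to place $31\%$ of the zeros of a combination of two Dirichlet $L$-functions on the line. For $L$-functions of degree two, however, the corresponding lower bound for simple zeros is negative.

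Let $N^{s}_Q(T)$ count the simple zeros among those counted by $N_Q(T)$, and let $N_Q^{s,0}(T)$ count the simple ones with $\beta=1/2$. Let $e(D)$ be the exponent of the class group. Sums over $Q$ run over the $h$ classes of forms. Our main result needs no hypothesis on any $L$-function.

\begin{thrm}\label{t1}
For every $\eps>0$ there is an $e_0$ such that, whenever $e(D)\ge e_0$,
$$\liminf_{T\to\infty}\ \frac1h\sum_Q\frac{N_Q^{s}(T)}{N_Q(T)}\ \ge\ 1-\eps.$$
\end{thrm}

If the prime $p$ splits in $\mathbb Q(\sqrt D)$, then $p^{e(D)}\ge|D|/4$. Hence the condition $e(D)\ge e_0$ holds for almost all $D$. The zero-free half-plane announced in \cite{O} would give it for all but finitely many $D$, but we do not use this.

Our second result uses no spacing hypothesis.

\begin{thrm}\label{t2}
For every $\eps>0$ there is an $e_0$ with the following property. If $e(D)\ge e_0$ and the $L$-functions of the ideal class characters of $\mathbb Q(\sqrt D)$ satisfy the Riemann hypothesis, then
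$$\liminf_{T\to\infty}\ \frac1h\sum_Q\frac{N_Q^{s,0}(T)}{N_Q(T)}\ \ge\ \frac{17}{36}-\eps.$$
\end{thrm}

The third result shows what a proof of the full conjecture would have to accomplish. Call an $L$-function \emph{separated} if, for every $\eps>0$, all but $o(T\log T)$ of its zeros with $T<\gamma\le2T$ are simple, lie on the critical line, and are at distance at least
$$\exp(-\eps\sqrt{\log\log T})/\log T$$
from every other zero.

\begin{thrm}\label{t3}
{\rm(i)} Suppose that Montgomery's conjecture holds for every $D$ and $Q$. Then $\zeta(s)$ and the $L$-functions of all primitive quadratic Dirichlet characters are separated. In particular, almost all zeros of $\zeta(s)$ are simple and on the critical line.

{\rm(ii)} If the $L$-function of every ideal class character of $\mathbb Q(\sqrt D)$ is separated, then $N_Q^{s,0}(T)\sim N_Q(T)$ for every $Q$ of discriminant $D$.
\end{thrm}

Part (ii) is a variant of Theorem A. It is included to show that the scale in part (i) is also sufficient. We do not prove Montgomery's conjecture, and Theorems \ref{t1} and \ref{t2} give no information about a prescribed form.

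\medskip
The proofs start from the decomposition
\begin{equation}\label{dec}
E(s,Q)=\frac{w_D}{h}\sum_{\chi}c_\chi(Q)L(s,\chi).
\end{equation}
Here $w_D$ is the number of units and $\chi$ runs over the class group characters up to complex conjugation. The coefficient $c_\chi(Q)$ is $\chi(Q)$ for real $\chi$ and $2\Re\chi(Q)$ otherwise. The real characters correspond to the unordered factorizations $D=d_1d_2$ into fundamental discriminants, with $1$ allowed. For these, $L(s,\chi)$ is the product of the Dirichlet $L$-functions attached to $d_1$ and $d_2$.

Let $\cP_1$ be the set of $L$-functions of real primitive Dirichlet characters, including $\zeta$. Let $\cP_2$ be the set of $L(s,\chi)$ with $\chi$ a non-real class group character of any imaginary quadratic field, and put $\cP=\cP_1\cup\cP_2$. A member $L(s)=\sum a_L(n)n^{-s}$ of $\cP_j$ is an irreducible Artin $L$-function of degree $d_L=j$ with real coefficients. By the Chebotarev density theorem,
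\begin{equation}\label{orth}
\sum_{p\le x}\frac{a_L(p)a_{L'}(p)\log p}{p}=\delta_{L,L'}\log x+O_{L,L'}(1).
\end{equation}
Write the functional equation as $L(s)=\Delta_L(s)L(1-s)$, and let
$$Z_L(\tau)=\Delta_L(\tfrac12+i\tau)^{-1/2}L(\tfrac12+i\tau),$$
with the branch of the root that equals $1$ at $\tau=0$. This function is holomorphic for $\Re\tau>0$ and real for real $\tau$. Put
$$\ell=\log T,\qquad \sL=\log\log T,\qquad V=\sqrt{\sL/2},$$
and for $t\in[T,2T]$ define
$$P_L(t)=\Re\sum_{p\le\sqrt T}\frac{a_L(p)}{p^{1/2+it}},\qquad
f_L(z;t)=e^{-P_L(t)}Z_L(t+z/\ell).$$
We write $z=x+iy$, so that $y<0$ corresponds to $\sigma>1/2$. The square $|x|,|y|<H$ is denoted by $\cS_H$. The following limit theorem is the basis of all three results.

\begin{thrm}\label{t4}
Every sequence of heights tending to infinity has a subsequence $T_n$ with the following property. On a suitable probability space there are random variables $t_n$, uniform on $[T_n,2T_n]$, such that almost surely, for every $L\in\cP$,
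$$P_L(t_n)/V_n\to\xi_L\qquad\text{and}\qquad f_{L,n}:=f_L(\cdot\,;t_n)\to f_L\quad\text{locally uniformly}.$$
The limits have these properties.

{\rm(a)} The $\xi_L$ are independent standard normal variables.

{\rm(b)} Each $f_L$ is entire, real on $\mathbb R$ and not identically zero. Its number $n_L(H)$ of zeros in $\cS_H$ satisfies $\E\,\big(d_LH/\pi-n_L(H)\big)^+=o(H)$ as $H\to\infty$.

{\rm(c)} For $L\in\cP_2$ there is a random entire function $Y_L$ divisible by $f_L$. If the $w_L$ are bounded measurable functions of $\xi=(\xi_K)_{K\in\cP}$, and only finitely many are non-zero, then
\begin{equation}\label{bessel}
\E\Big|\sum_{L\in\cP_2}w_L\,(Y_L(z)-1)\Big|^2\le C\max(e^{y/100},e^{5y})\sum_{L\in\cP_2}\E|w_L|^2 ,
\end{equation}
where $C$ is absolute.
\end{thrm}

In each short window one term of \eqref{dec} dominates, and it might have multiple zeros. Part (c) shows that the next few terms rarely all vanish at such a zero, even after we condition on which terms they are. The zero then splits into simple ones, unless finitely many of the $c_\chi(Q)$ satisfy a polynomial equation of bounded degree. Few classes $Q$ can satisfy such an equation.

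The dominance principle is due to Montgomery and to Bombieri and Hejhal. Its unconditional use, and the mollifier, are due to Selberg. Averaging mollified values over a family is the usual route to non-vanishing \cite{IS}, and random entire functions occur as local limits of $\zeta$ in \cite{So}. Smooth cutoffs are treated as in \cite[Appendix D]{GT}. The pair correlation argument in Section \ref{s6} is Montgomery's \cite{M}, with weights added, and distinct zeros are counted there as in \cite{CGG}.

The symbol $\E_T$ denotes the mean over $t\in[T,2T]$. The letters $c$ and $C$ without subscripts may denote different positive constants in different places. Implied constants may depend on the $L$-functions involved unless they are called absolute.

\section{Basic lemmas}

The three lemmas of this section do not involve $L$-functions.

\begin{lemma}\label{split}
For $1\le i\le J$ let $g_{i,n}$ be holomorphic on a fixed disc about $z_0$ and converge uniformly to $g_i$. Let $\lambda_{i,n}=\exp((\xi_i+o(1))V_n)$, where $V_n\to\infty$ and $\xi_1>\dots>\xi_J$. Suppose that $g_1$ has a zero of order $\mu\ge1$ at $z_0$, that $g_r(z_0)\ne0$, and that $\xi_1-\xi_r\le A(\xi_1-\xi_2)$.

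Then there are a subsequence and a non-zero polynomial $\Pi(c_1,\dots,c_r)$ of degree at most $A\mu+1$ with the following property. If $\mathbf c\in\mathbb C^J$ is fixed and $\Pi(\mathbf c)\ne0$, then $c_1\neq0$, and for large $n$ in the subsequence the $\mu$ zeros of $\sum_ic_i\lambda_{i,n}g_{i,n}$ that tend to $z_0$ are simple.
\end{lemma}

\begin{proof}
We may take $z_0=0$. After shrinking the disc and dividing by $\lambda_{1,n}g_{r,n}$, we may assume that $\lambda_{1,n}=1$ and $g_{r,n}=1$. We drop the index $n$ from $\lambda_{i,n}$. Put $k=\lfloor A\mu\rfloor$; since $A\ge1$, we have $k\ge\mu$. It suffices to find a polynomial $\Pi_0(c_2,\dots,c_r)$ of degree at most $k$ that works when $c_1=1$, for then we take $\Pi=c_1^{k+1}\Pi_0(c_2/c_1,\dots,c_r/c_1)$. If $\mu=1$ we take $\Pi_0=1$. Assume now that $\mu\ge2$.

Choose a small closed disc $\mathbb D$ about $0$ in which $g_1$ and $g_1'$ vanish only at $0$. Let
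$$G=g_{1,n}+\sum_{i=2}^rc_i\lambda_ig_{i,n}.$$
Fix a small $\eta>0$. If $n$ is large and $\max_{2\le i\le r}|c_i|\le\eta/\lambda_2$, then $G'$ has exactly $\mu-1$ zeros $v_1,\dots,v_{\mu-1}$ in $\mathbb D$, all in $\frac12\mathbb D$. The maximum principle gives
\begin{equation}\label{crit}
|G'(z)|\asymp\prod_b|z-v_b|\qquad(z\in\mathbb D).
\end{equation}
The product $\mathcal D_n(c_2,\dots,c_r)=\prod_bG(v_b)$ is symmetric in the $v_b$. It is therefore holomorphic on this polydisc, and it is bounded there independently of $n$.

When $c_2=\dots=c_{r-1}=0$, the $v_b$ do not depend on $c_r$ and $\mathcal D_n=\prod_b(g_{1,n}(v_b)+c_r\lambda_r)$. So the Taylor coefficient of $c_r^{\mu-1}$ in $\mathcal D_n$ is $\lambda_r^{\mu-1}$. Let $\nu_n\ge\lambda_r^{\mu-1}$ be the largest modulus of a Taylor coefficient of degree at most $k$. By Cauchy's inequalities, the terms of degree greater than $k$ contribute $O(\lambda_2^{k+1})$ on bounded sets. This is $o(\nu_n)$, because
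$$(k+1)(\xi_1-\xi_2)>(\mu-1)(\xi_1-\xi_r).$$
Hence, along a subsequence, $\mathcal D_n/\nu_n$ converges locally uniformly to a non-zero polynomial $\Pi_0$ of degree at most $k$.

Now fix $\mathbf c$ with $c_1=1$. Suppose that the full sum has a multiple zero $z_n\in\mathbb D$ for infinitely many $n$ in the subsequence. The terms with $i>r$ and their derivatives are $o(\lambda_r)$, so $G(z_n)$ and $G'(z_n)$ are $o(\lambda_r)$. Let $v$ be the $v_b$ nearest to $z_n$. On the segment from $z_n$ to $v$ we have $|z-v_b|\le2|z_n-v_b|$ for every $b$. By \eqref{crit}, $G'=o(\lambda_r)$ there, and so $G(v)=o(\lambda_r)$. Replacing $c_r$ by $c_r-G(v)/\lambda_r=c_r+o(1)$ subtracts the constant $G(v)$ from $G$, and thus gives a zero of $\mathcal D_n$. In the limit we obtain $\Pi_0(c_2,\dots,c_r)=0$.
\end{proof}

\begin{lemma}\label{real}
Let $g_n,a_n,b_n$ be holomorphic on a fixed disc with real centre $z_0$, and real on its diameter. Let $\lambda_n\to0^+$. Suppose that $g_n$ converges uniformly to a function with a zero of order $\mu$ at $z_0$, and that $a_n/\lambda_n$ and $b_n/\lambda_n$ converge uniformly to positive constants. If $g_n+a_n$ and $g_n-b_n$ have only real zeros in the disc, then for large $n$ the $\mu$ zeros of $g_n$ near $z_0$ are real, simple and $\gg\lambda_n$ apart.
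\end{lemma}

\begin{proof}
Put $G=(g_n+a_n)/(a_n+b_n)$. Then $\lambda_nG$ tends to a positive multiple of $\lim g_n$. In a small disc about $z_0$, therefore, $G$ has zeros $x_1\le\dots\le x_\mu$, the function $G-1$ has zeros $x_1'\le\dots\le x_\mu'$, and $G'$ has exactly $\mu-1$ zeros. By Rolle's theorem the latter are real and weakly interlace both lists. They divide the diameter into $\mu$ closed intervals, and the $i$th interval contains $x_i$ and $x_i'$.

We have $g_n(x_i)=-a_n(x_i)$ and $g_n(x_i')=b_n(x_i')$. So $g_n$ has a zero between these two points. Since $g_n'$ is bounded, its distance from each of them is $\gg\lambda_n$. This accounts for all $\mu$ zeros.
\end{proof}

We call characters $\chi_1,\dots,\chi_R$ of a finite abelian group \emph{$B$-independent} if $\prod\chi_i^{n_i}\ne1$ whenever $0<\max|n_i|\le B$.

\begin{lemma}\label{chars}
Given $R\ge2$, $k$ and $\eps>0$, there is a $B$ with the following property. Let $\chi_1,\dots,\chi_R$ be $B$-independent, let $Q$ be a uniformly random element of the group, and put $c_i=2\Re\chi_i(Q)$. Then
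$$\P\big(\Pi(c_1,\dots,c_R)=0\big)\le\eps\qquad\text{and}\qquad\P\big(c_1\Lambda(c_2,\dots,c_R)<0\big)\ge\tfrac12-\eps$$
for every non-zero polynomial $\Pi$ of degree at most $k$ and every non-zero real linear form $\Lambda$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $B\to\infty$. By Weyl's criterion, the law of $(\chi_i(Q))_{i\le R}$ tends to Haar measure on the torus. After normalizing and passing to a subsequence, the polynomials or the linear forms converge to a non-zero $\Pi$ or $\Lambda$.

In the first case the closed set $\{|\Pi|\le\eta\}$ has Haar measure at least $\eps$ for every $\eta>0$. This is impossible, since $\{\Pi=0\}$ is a null set. In the second case the open set $\{c_1\Lambda<-\eta\}$ has measure at most $\frac12-\eps$ for every $\eta>0$. This is also impossible, since $\{c_1\Lambda<0\}$ has measure $\frac12$.
\end{proof}

\section{Lemmas on mean values of $L$-functions}

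\subsection{The logarithm}

We use the following known estimate.

\begin{lemma}\label{selberg}
For $L\in\cP$ we have $\E_T\big|\log|L(\frac12+it)|-P_L(t)\big|\ll1$.
\end{lemma}

For $\cP_1$ this is due to Selberg \cite{S}; see also \cite{BH}. For $\cP_2$ it is due to Rezvyakova \cite[\S\S4, 6]{R1}; see also \cite[\S3]{R2}. These sources bound the even moments, with the primes running up to a fixed power of $T$. Changing that power to $1/2$ alters the sum by $O(1)$ in mean square.

\begin{lemma}\label{local}
Let $L\in\cP$ and $H\ge2$. For $T\ge T_0(H,L)$ and $|z|\le H$,
$$\E_T\Big|\log|f_L(z;t)|-\tfrac12d_L|y|\Big|\ll_L\sqrt{\log H}.$$
\end{lemma}

\begin{proof}
By reflection we may assume that $y\le0$. Put $s=\frac12+it+iz/\ell$. By Stirling's formula, the quantity inside the absolute value is $u(t)+o(1)$, where $u(t)=\log|L(s)|-P_L(t)$.

Let $P(s)=\sum_{p\le\sqrt T}a_L(p)p^{-s}$. The function $\log|L(s)(s-1)/s|-\Re P(s)$ is subharmonic on $\sigma\ge\frac12$, and it is at most $O(T^{1/4}+\log(2+|s|))$ there. It is therefore majorized by the Poisson integral of its boundary values. Apply Lemma \ref{selberg} on the three dyadic parts of $[T/2,4T]$, and use the upper bound just stated on the rest of the line. This gives
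$$\E_T\big(\log|L(s)|-\Re P(s)\big)^+\ll1.$$
By the mean value theorem for Dirichlet polynomials,
$$\E_T|P(s)-P(\tfrac12+it)|^2\ll\sum_{p\le\sqrt T}\frac{\min(1,H\log p/\ell)^2}{p}\ll\log H.$$
Hence $\E_Tu^+\ll\sqrt{\log H}$. Littlewood's lemma gives $\E_T\log|L(s)|\ge-o(1)$, and $\E_TP_L=o(1)$. The lemma follows from $|u|=2u^+-u$.
\end{proof}

\subsection{A weighted mollified moment}

Put $\theta=1/100$. Fix a smooth function $\varphi$ on $[0,\infty)$ that equals $1$ on $[0,\theta/2]$ and vanishes on $[\theta,\infty)$. For $L\in\cP_2$ write $1/L(s)=\sum b_L(n)n^{-s}$, and define
$$M_L(s)=\sum_n\frac{b_L(n)}{n^s}\varphi\Big(\frac{\log n}\ell\Big),\qquad
Y_L(z;t)=L(s)M_L(s),\quad s=\tfrac12+it+\frac{iz}\ell.$$
For $K\in\cP$ let
$$\Xi_K(t)=\frac1V\Re\sum_{p\le T^{1/\sL}}\frac{a_K(p)}{p^{1/2+it}}.$$
A fixed polynomial in the $\Xi_K$ has the form $\sum_r\alpha_rr^{-it}$. Here $r$ runs over rationals with numerator and denominator at most $T^{o(1)}$, and $\sum|\alpha_r|\le T^{o(1)}$.

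The \emph{random model} of any sum $\sum\alpha_rr^{-it}$ over positive rationals is $\sum\alpha_rX(r)$. The function $X$ is completely multiplicative, and the $X(p)$ are independent and uniform on the unit circle.

\begin{lemma}\label{moll}
Let $w_L$ be polynomials in finitely many variables, for $L$ in a finite subset of $\cP_2$. Let $\xi$ be a family of independent standard normal variables. Then, for each fixed $z$,
$$\limsup_{T\to\infty}\E_T\Big|\sum_Lw_L(\Xi)\,(Y_L(z;t)-1)\Big|^2\le C\max(e^{\theta y},e^{5y})\sum_L\E|w_L(\xi)|^2,$$
with $C$ absolute. Also, $\E_T|Y_L(z;t)|^2$ is bounded as $T\to\infty$, uniformly for $z$ in compact sets.
\end{lemma}

\begin{proof}
{\bf The approximate functional equation.}
Fix an even smooth $\kappa$, supported in $[-\theta,\theta]$, with integral $1$. Put
$$G(\omega)=\int\kappa(u)T^{u\omega}\,du,\qquad g(v)=\int_{v-1}^\infty\kappa(u)\,du,\qquad
S_{L,v}(s)=\sum_n\frac{a_L(n)}{n^s}\,g\Big(\frac{\log n-v}\ell\Big),$$
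and $S_L=S_{L,0}$. Then
$$S_L(s)=\frac1{2\pi i}\int_{(3/4)}L(s+\omega)T^\omega G(\omega)\frac{d\omega}\omega.$$
Move the line to $\Re\omega=-3/4$, replace $\omega$ by $-\omega$, and apply the functional equation. Let $D_L$ be the discriminant attached to $L$. For $\Re\omega=3/4$ and $|\omega|\le T^{1/3}$, Stirling's formula gives
$$\frac{\Delta_L(s-\omega)}{\Delta_L(s)}=\Big(\frac{|D_L|t^2}{4\pi^2}\Big)^\omega\big(1+O(|\omega|^2/T)\big).$$
Also $G(\omega)\ll_jT^{3\theta/4}|\omega|^{-j}$ on this line, for every $j$. Hence
$$L(s)=S_L(s)+\Delta_L(s)S_{L,v(t)}(1-s)+O(T^{-1/5}),\qquad v(t)=\log\frac{|D_L|t^2}{4\pi^2T^2}=O(1).$$
The error remains $o(1)$ after multiplication by $w_LM_L$. Moreover $\Delta_L(s)=|D_L|^{-it}\Delta_*(s)(1+o(1))$, where $\Delta_*$ is independent of $L$ and $|\Delta_*(s)|=e^{2y}(1+o(1))$.

We first treat $v(t)$ as $0$, and justify this at the end. With
$$W_L=S_L(s)M_L(s),\qquad U_L=|D_L|^{-it}S_L(1-s)M_L(s),$$
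we must bound the mean squares of $\sum w_L(W_L-1)$ and $e^{2y}\sum w_LU_L$.

\medskip\noindent{\bf The off-diagonal terms.}
Majorize $\E_T$ by $T^{-1}\int\Phi(t/T)\,dt$, where $\Phi\ge\mathbf 1_{[1,2]}$ is fixed, smooth and supported in $(1/2,3)$. Write $\widehat\Phi(u)=\int\Phi(x)e^{-ixu}dx$. On expanding either square, the diagonal terms give $\widehat\Phi(0)$ times the mean square of the random model.

The off-diagonal terms that contain at most one factor $S_L$ are negligible, since their frequencies have modulus at least $T^{-o(1)}$. The others form a linear combination, with coefficients of total size at most $T^{\theta+o(1)}$, of sums
\begin{equation}\label{off}
\sum_{am\ne bn}\frac{a_L(m)a_{L'}(n)}{\sqrt{mn}}\,\omega_1(m)\omega_2(n)\,\widehat\Phi\Big(\pm T\log\frac{am}{bn}\Big).
\end{equation}
Here $a,b\le T^{\theta+o(1)}$ are coprime. The $\omega_i(x)$ vanish for $x>T^{1+2\theta}$ and satisfy $x^j\omega_i^{(j)}(x)\ll_j1$.

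The $a_L(n)$ are the coefficients of a cusp form of weight one. We use the theorem of Harcos \cite[Theorem 1]{H}, which holds for any two cusp forms of arbitrary level and nebentypus. It gives
$$\sum_{am-bn=r}a_L(m)a_{L'}(n)F(am,bn)\ll\Theta^{11/10}N^{9/10+\eps},$$
uniformly for coprime $a,b$ and $r\ne0$, when $F$ is supported where both variables are $\asymp N$ and $F^{(i,j)}\ll(\Theta/N)^{i+j}$ with $\Theta\ge1$.

Split \eqref{off} smoothly into pieces with $am\asymp bn\asymp N\le T^{1+3\theta+o(1)}$. Only $0<|r|\le NT^{\eps-1}$ matters. For each such $r$ we write the last factor as $\widehat\Phi(\pm T\log(1+r/bn))$ and take $\Theta=T^\eps$. The piece is then $\ll\sqrt{ab}\,N^{9/10}T^{-1+O(\eps)}$. The total is
$$\ll T^{2\theta+\frac9{10}(1+3\theta)-1+O(\eps)}=o(1).$$

\medskip\noindent{\bf The diagonal terms.}
We work in the random model. Absorb $n^{\mp iz/\ell}$ into the cutoffs $g$ and $\varphi$. Extend each resulting function smoothly, with compact support, to $\mathbb R$, and write it as a Fourier integral. Each factor $S_L$ or $M_L$ becomes an integral over $\eta$, with a rapidly decreasing weight, of an Euler product over $p\le T^2$ twisted by $p^{-i\eta/\ell}$.

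We first use the weight $\exp(\sum_K\tau_K\Xi_K)$, with finitely many bounded complex $\tau_K$. The mean of this weight times $W_L\overline{W_{L'}}$, or times $U_L\overline{U_{L'}}$, is an integral over $\eta=(\eta_1,\dots,\eta_4)$ of
\begin{equation}\label{euler}
\prod_{p\le T^2}\Big(1+\frac{u_pv_p}p+O(p^{-3/2})\Big).
\end{equation}
Here $u_p$ and $v_p$ are the coefficients of $X(p)p^{-1/2}$ and $\overline{X(p)}p^{-1/2}$ in the logarithm of the local factor. Put $a=a_L(p)$, $a'=a_{L'}(p)$ and $e_j=p^{-i\eta_j/\ell}$. Then
\begin{align*}
u_p&=a(e_1-e_2)+\beta_p,& v_p&=a'(\bar e_3-\bar e_4)+\beta_p&&\text{for }W_L\overline{W_{L'}},\\
u_p&=a'\bar e_3-ae_2+\beta_p,& v_p&=ae_1-a'\bar e_4+\beta_p&&\text{for }U_L\overline{U_{L'}}.
\end{align*}
Here $\beta_p=(2V)^{-1}\sum\tau_Ka_K(p)$ for $p\le T^{1/\sL}$, and $\beta_p=0$ otherwise. In the second case the factor $X(|D_L/D_{L'}|)$ affects only finitely many primes. In both cases
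$$\Re(u_pv_p)\le\tfrac14|u_p+\bar v_p|^2\ll\min(1,|\eta|\log p/\ell)^2+V^{-2}.$$
So \eqref{euler} is $\ll(2+|\eta|)^C$, and we may take the limit with $\eta$ fixed.

For $U_L\overline{U_{L'}}$ with $L\ne L'$ we have $u_pv_p=-(a-a')^2+O(\log p/\ell+1/V)$. By \eqref{orth} the product tends to $0$.

In every other case each individual local factor tends to $1$, so the product is $\exp(\sum u_pv_p/p+o(1))$. By \eqref{orth}, $\sum\beta_p^2/p\to\frac12\sum\tau_K^2$. The terms linear in $\beta_p$ contribute $O(1/V)$. The remaining terms have the form $\sum aa'F_\eta(\log p/\ell)/p$, with $F_\eta$ smooth and $F_\eta(0)=0$. By \eqref{orth} and partial summation they tend to
$$\delta_{L,L'}\int_0^2F_\eta(u)\,\frac{du}u.$$
The same computation applies when one or both of the factors $W$ are absent. Since $g(0)=\varphi(0)=1$, each Fourier weight has integral $1$.

Cauchy's formula in the $\tau_K$ now allows any polynomial weight $w$. In the random model we obtain
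\begin{align*}
\E\,w(\Xi)(W_L-1)\overline{(W_{L'}-1)}&\to\delta_{L,L'}\,k_1(z)\,\E w(\xi),\\
\E\,w(\Xi)U_L\overline{U_{L'}}&\to\delta_{L,L'}\,k_2(z)\,\E w(\xi),
\end{align*}
where $k_1$ and $k_2$ do not depend on $L$ or $w$.

To bound them, take $w=1$ and use the orthonormality of the $X(r)$. The Dirichlet polynomial $W_L-1$ is supported on $T^{\theta/2}<n\le T^2$, so $k_1(z)\le k_1(0)\max(e^{\theta y},e^{4y})$. The product $S_L(1-s)M_L(s)$ is a combination of the $r^{s-1/2}$ with $T^{-\theta}\le r\le T^{1+\theta}$, so $e^{4y}k_2(z)\le k_2(0)\max(e^{\theta y},e^{5y})$. These are the required bounds.

\medskip
All the upper bounds above are uniform for $z$ in a compact set. They are also uniform when $g$ is replaced by a member of a bounded family of smooth functions vanishing beyond $1+2\theta$. The difference $S_{L,v(t)}-S_L$ is $-\ell^{-1}$ times the integral, over $v$ from $0$ to $v(t)$, of the sum with cutoff $g'(\cdot-v/\ell)$. Its contribution therefore has mean square $O(\ell^{-2})$. This completes the proof.
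\end{proof}

\section{Proof of Theorem \ref{t4}}

\subsection{Passage to the limit}

By \eqref{orth} and the method of moments, the $\Xi_L$ converge jointly in law to independent standard normal variables. Also $\E_T|P_L/V-\Xi_L|^2\ll\log\sL/\sL$.

The functions $\log^+|f_L(z;t)|$ and $|Y_L(z;t)|^2$ are subharmonic in $z$. By Lemmas \ref{local} and \ref{moll}, their maxima on any fixed disc have bounded means. By Montel's theorem the laws of $f_L(\cdot\,;t)$ and $Y_L(\cdot\,;t)$ are tight for locally uniform convergence. (The first of these is defined on a half-plane that exhausts $\mathbb C$, and we cut it off continuously far from the origin.)

The set $\cP$ is countable. We apply the theorems of Prokhorov and Skorokhod to the family consisting of $t/T$ and all the $P_L/V$, $\Xi_L$, $f_L$ and $Y_L$. This gives the subsequence, the probability space and part (a).

Lemma \ref{local} at $z=0$ shows that $f_L(0)\ne0$ almost surely. Let $0\le\phi\le1$ be smooth with compact support in $\cS_1$. The sum of $\phi(z/H)$ over the zeros of $f_{L,n}$ is
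$$\frac1{2\pi H^2}\iint\log|f_{L,n}(z)|\,(\nabla^2\phi)(z/H)\,dx\,dy.$$
By Lemma \ref{local} it differs from $\frac{d_LH}{2\pi}\int_{\mathbb R}\phi(x)\,dx$ by $O_\phi(\sqrt{\log H})$ in mean. The same holds for $f_L$, by Hurwitz's theorem and Fatou's lemma. Taking $\int_{\mathbb R}\phi$ close to $2$ proves (b).

By Hurwitz's theorem $f_L$ divides $Y_L$. Lemma \ref{moll} and Fatou's lemma give \eqref{bessel} for polynomial weights. Polynomials are dense in $L^2$ of Gaussian measure. We approximate general weights both in $L^2$ and almost surely, and apply Fatou's lemma again. This proves (c).\qed

\subsection{Consequences}

In the rest of the paper we take an arbitrary sequence of heights and work along a subsequence given by Theorem \ref{t4}. It is enough to prove each assertion along a further subsequence.

For non-real $\chi$ we write $P_\chi,\xi_\chi,f_{\chi,n},f_\chi$ for the objects attached to $L(s,\chi)$. For real $\chi$ we add the $P$'s and the $\xi$'s of its two factors, and multiply the $f$'s. For fixed $D$ the $\xi_\chi$ in \eqref{dec} are independent centred normal variables, of variance $2$ for real $\chi$ and $1$ otherwise. The zeros of $E(\frac12+it_n+iz/\ell,Q)$ are those of
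\begin{equation}\label{FQ}
F_{Q,n}(z)=\sum_\chi c_\chi(Q)\lambda_{\chi,n}f_{\chi,n}(z),\qquad
\lambda_{\chi,n}=e^{P_\chi(t_n)}=e^{(\xi_\chi+o(1))V_n}.
\end{equation}

Consider the zeros of a specified kind of $E(s,Q)$ or of an $L$-function. Let $N^*(T_n)$ be their number with $T_n<\gamma\le2T_n$, and let $\nu_n$ be their number with $z\in\cS_H$. Integrating over $t_n$ gives
\begin{equation}\label{window}
\E\nu_n\le\frac{2H\,N^*(T_n)}{T_n\log T_n}+o(1).
\end{equation}

\begin{lemma}\label{bad}
Let $L_1,\dots,L_R$ be distinct members of a fixed finite subset of $\cP_2$, chosen as measurable functions of $\xi$. Call a zero of $f_{L_1}$ \emph{bad} if its multiplicity exceeds $m$ or if it is a common zero of $f_{L_1},\dots,f_{L_R}$. For $H\ge1$ the expected number of bad zeros in $\cS_H$, counted with multiplicity, is at most $CH(e^{-cm}+m/R)$, with $c$ and $C$ absolute.
\end{lemma}

\begin{proof}
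By reflection it suffices to count zeros with $y\le0$. Cover that part of $\cS_H$ by closed unit squares, with $O(H)$ squares in each strip $-k-1\le y\le-k$, $k\ge0$. Let $\cB$ be one of them, and let $n_\cB$ be the number of zeros of $f_{L_1}$ in $\cB$.

Apply \eqref{bessel} with $w_L=1/R$ for $L\in\{L_1,\dots,L_R\}$ and $w_L=0$ otherwise. By subharmonicity,
$$\E\max_{\cB}\Big|\frac1R\sum_{i\le R}Y_{L_i}-1\Big|^2\ll\frac{e^{-\theta k}}R.$$
So $\cB$ contains a common zero with probability $\ll e^{-\theta k}/R$. The case $R=1$ gives $\P(n_\cB\ge1)\ll e^{-\theta k}$.

Suppose next that $n_\cB\ge j\ge80$. Let $z_0$ be the centre of $\cB$, and put $\rho=j/10$, $z_1=z_0-i\rho/8$ and $Y=Y_{L_1}$. Dividing $Y$ by $j$ of its linear factors and using the maximum principle, we find that
$$|Y(z_1)|\le\Big(\frac{\rho/8+1}{\rho-1}\Big)^j\max_{|z-z_0|=\rho}|Y|\le3^{-j}\max_{|z-z_0|=\rho}|Y|.$$
Thus either $|Y(z_1)-1|\ge\frac12$ or the maximum is at least $3^j/2$. By \eqref{bessel}, these events have probabilities $\ll e^{-\theta\rho/8}$ and $\ll9^{-j}\rho^2e^{5\rho}$. Hence $\P(n_\cB\ge j)\ll e^{-cj}$. Taking the geometric mean with the earlier bound gives $\P(n_\cB\ge j)\ll e^{-c(j+k)}$ for all $j\ge1$.

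The number of bad zeros in $\cB$ is at most $n_\cB\mathbf 1_{n_\cB>m}$, plus $m$ if $\cB$ contains a common zero. We take expectations and sum over the squares. All constants are absolute.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

\subsection{The leading terms}

Let $\eps>0$ be small. Choose $m$, and then $R\ge2$, so that the bound in Lemma \ref{bad} is at most $2\eps H/\pi$.

Let $J_0$ be the number of real characters and $J=(h-J_0)/2$ the number of conjugate pairs of non-real ones. As $e(D)\to\infty$ we have $|D|\to\infty$. Genus theory gives $J_0\le|D|^{o(1)}$, and Siegel's theorem gives $h\ge|D|^{1/2-o(1)}$. So $J\to\infty$ and $J_0\le J^{o(1)}$.

Order the non-real characters so that $\xi_{\chi_1}>\xi_{\chi_2}>\dots>\xi_{\chi_J}$. We use the limit law for Gaussian extremes \cite{LLR}. It states that, for some $b_J\sim\sqrt{2\log J}$, the variables $\sqrt{2\log J}\,(\xi_{\chi_i}-b_J)$ with $i\le R$ converge jointly to the $R$ largest points of a Poisson process of intensity $e^{-x}dx$. The largest $\xi_\chi$ with $\chi$ real is $o(\sqrt{\log J})$ in probability. Hence there is an $A=A(R,\eps)$ such that, for large $e(D)$,
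\begin{equation}\label{order}
\xi_{\chi_R}>\max_{\chi\text{ real}}\xi_\chi\qquad\text{and}\qquad
\xi_{\chi_1}-\xi_{\chi_R}\le A(\xi_{\chi_1}-\xi_{\chi_2})
\end{equation}
with probability at least $1-\eps$.

Let $B$ be given by Lemma \ref{chars} with $k=\lfloor Am\rfloor+1$. If $j\ne0$, the subgroup of $j$th powers of characters has order at least $e(D)/|j|$. So a character has at most $h|j|/e(D)$ $j$th roots. It follows that at most $(2B+1)^RBh^R/e(D)$ of the $R$-tuples of characters fail to be $B$-independent.

Conjugating some of the characters does not affect $B$-independence. The tuple $(\chi_1,\dots,\chi_R)$ is uniformly distributed over the tuples of distinct conjugate pairs, and these account for $(1-o(1))h^R$ tuples of characters. Let $\Omega$ be the event that \eqref{order} holds and that $\chi_1,\dots,\chi_R$ are $B$-independent. We can now choose $e_0$ so that $\P(\Omega)\ge1-2\eps$ whenever $e(D)\ge e_0$. Fix such a $D$.

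\subsection{Completion of the proof of Theorem \ref{t1}}

Apply Lemma \ref{bad} with $L_i=L(s,\chi_i)$. Call a zero of $f_{\chi_1}$ in $\cS_H$ \emph{good} if $\Omega$ occurs and the zero is not bad. Write $\mu(z_0)$ for the multiplicity of a zero $z_0$. There are only finitely many possibilities for $\chi_1$. So Theorem \ref{t4}(b) and Lemma \ref{bad} give, for all large $H$,
\begin{equation}\label{good}
\E\sum_{z_0\text{ good}}\mu(z_0)\ge(1-4\eps)\frac{2H}\pi,
\end{equation}
where the sum is over distinct points.

Fix a sample point and a good zero $z_0$. Then $\mu(z_0)\le m$, and $f_{\chi_r}(z_0)\ne0$ for some $r\le R$. We claim the following.
\begin{itemize}
\item[$(*)$] For each large $n$, all but at most $\eps h$ classes $Q$ have $c_{\chi_1}(Q)\neq0$ and are such that the $\mu(z_0)$ zeros of $F_{Q,n}$ near $z_0$ are simple.
\end{itemize}
Suppose that this fails along a subsequence. Order all the terms of \eqref{FQ} by the size of $\xi_\chi$. By \eqref{order} the first $R$ belong to $\chi_1,\dots,\chi_R$, and Lemma \ref{split} applies. Along a further subsequence, every exceptional $Q$ then satisfies
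$$\Pi\big(c_{\chi_1}(Q),\dots,c_{\chi_r}(Q)\big)=0$$
for one non-zero polynomial $\Pi$ of degree at most $k$. By Lemma \ref{chars} there are at most $\eps h$ such classes. This contradiction proves $(*)$.

Let $\nu_{Q,n}$ be the number of simple zeros of $F_{Q,n}$ in $\cS_H$. By $(*)$, almost surely,
$$\liminf_{n\to\infty}\frac1h\sum_Q\nu_{Q,n}\ge(1-\eps)\sum_{z_0\text{ good}}\mu(z_0).$$
Fatou's lemma, \eqref{good} and \eqref{window} now give
$$\liminf_{n\to\infty}\frac1h\sum_Q\frac{N^s_Q(T_n)}{\pi^{-1}T_n\log T_n}\ge1-5\eps.$$
This proves Theorem \ref{t1}.\qed

\section{Proof of Theorem \ref{t2}}\label{s6}

We keep the notation of Section \ref{s5} and assume the Riemann hypothesis for the $L(s,\chi)$. All zeros of $f_{\chi,n}$ and $f_\chi$ are then real.

\subsection{Pair correlation for the dominant term}

\begin{lemma}\label{pair}
For all large $H$ we have $\E\sum\mu(z_0)^2\le(\frac{13}6+\eps)\frac{2H}\pi$, where the sum is over the distinct zeros of $f_{\chi_1}$ in $\cS_H$.
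\end{lemma}

\begin{proof}
Let $L=L(s,\chi)$ with $\chi$ non-real, and write $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$. Let $\widehat\phi$ be smooth with compact support in $(-1,1)$. Summing over the points $z=\ell(\gamma-t)$, the explicit formula gives
$$\sum_z\phi(z)=\frac{\widehat\phi(0)}\pi-\frac1{2\pi\ell}\sum_\pm\sum_n\frac{\Lambda_L(n)}{n^{1/2\pm it}}\,\widehat\phi\Big(\pm\frac{\log n}\ell\Big)+o(1).$$
Multiply by a polynomial $w(\Xi)$ and take the mean square against a smooth majorant of $\mathbf 1_{[T,2T]}$. Every non-zero frequency has modulus at least $T^{c-1}$, so only the diagonal contributes. In the random model, the powers of primes $p\le T^{1/\sL}$ contribute $o(1)$ to the sum in $L^4$. The rest is independent of $w(\Xi)$. Letting the majorant approach the indicator function and using \eqref{orth}, we obtain
\begin{equation}\label{var}
\limsup_{T\to\infty}\E_T\Big|w(\Xi)\sum_z\phi(z)\Big|^2\le
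\Big(\frac{|\widehat\phi(0)|^2}{\pi^2}+\frac1{4\pi^2}\int|v|\,|\widehat\phi(v)|^2dv\Big)\E|w(\xi)|^2.
\end{equation}

Take $K\ge0$ with $K(0)=1$ and with $\widehat K\ge0$ smooth and compactly supported in $(-1,1)$. Take a Schwartz function $\psi\ge\mathbf 1_{[-1,1]}$ with $\widehat\psi$ compactly supported. Then
$$\sum_{z,z'}\psi\Big(\frac zH\Big)\psi\Big(\frac{z'}H\Big)K(z-z')=\frac1{2\pi}\int\widehat K(u)\Big|\sum_z\psi\Big(\frac zH\Big)e^{iuz}\Big|^2du.$$
The terms on the left are non-negative. At $t=t_n$, the lower limit of the left side is at least the sum $\Sigma_L$ of the squared multiplicities of the zeros of $f_L$ in $\cS_H$. For large $H$ we may apply \eqref{var} on the right, uniformly in $u$. Fatou's lemma gives
$$\E|w(\xi)|^2\Sigma_L\le H\|\psi\|_2^2\Big(\frac{\widehat K(0)}{\pi^2}+\frac1{4\pi^2}\int|v|\widehat K(v)\,dv+o(1)\Big)\E|w(\xi)|^2.$$
The term $o(1)$ tends to $0$ as $H\to\infty$, and it does not depend on $w$ or $L$.

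Let $\widehat K$ approximate $2\pi(1-|v|)^+$ and let $\|\psi\|_2^2$ approximate $2$. The bracket then approaches $\frac2\pi+\frac1{6\pi}=\frac{13}{6\pi}$. As in the proof of Theorem \ref{t4}(c), the inequality extends to bounded measurable $w$. Take $w=\mathbf 1_{\chi_1=\chi}$ and sum over $\chi$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t2}}

For every integer $\mu$ we have $(\mu-2)(\mu-3)\ge0$, that is, $1\ge(5\mu-\mu^2)/6$. By \eqref{good} and Lemma \ref{pair}, the expected number of distinct good zeros is at least
\begin{equation}\label{distinct}
\frac16\Big(5(1-4\eps)-\frac{13}6-\eps\Big)\frac{2H}\pi\ge\Big(\frac{17}{36}-4\eps\Big)\frac{2H}\pi.
\end{equation}
We claim that, for large $n$, the mean over $Q$ of the number of simple real zeros of $F_{Q,n}$ near a good zero $z_0$ is at least $1-4\eps$.

If $\mu(z_0)$ is odd, this follows from $(*)$, since non-real zeros occur in conjugate pairs.

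Let $\mu(z_0)$ be even. Choose real zeros $z_n\to z_0$ of $f_{\chi_1,n}$ and put
$$\nu_n=\max_{2\le i\le R}|\lambda_{\chi_i,n}f_{\chi_i,n}(z_n)|.$$
Since $z_0$ is good, $\nu_n\gg\lambda_{\chi_R,n}$. Every subsequence therefore has a further subsequence along which
$$F_{Q,n}(z_n)/\nu_n\to\Lambda\big(c_{\chi_2}(Q),\dots,c_{\chi_R}(Q)\big)\qquad\text{for all }Q,$$
where $\Lambda$ is a non-zero real linear form.

For small fixed $\eta>0$, the function $f_{\chi_1}$ has the same sign at $z_0-\eta$ and $z_0+\eta$. If $c_{\chi_1}(Q)\neq0$ and $n$ is large, $F_{Q,n}$ has the sign of $c_{\chi_1}(Q)f_{\chi_1}$ at these points. By Lemma \ref{chars}, applied to $\Lambda$ or $-\Lambda$, the value $F_{Q,n}(z_n)$ has the opposite sign for at least $(\frac12-\eps)h$ classes. Each of these classes gives two real zeros. By $(*)$ these zeros are simple for at least $(\frac12-2\eps)h$ classes. This proves the claim.

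Theorem \ref{t2} follows from the claim, \eqref{distinct}, Fatou's lemma and \eqref{window}.\qed

\section{Proof of Theorem \ref{t3}}

\subsection{Proof of part (i)}

Let $d$ be $1$ or a fundamental discriminant, and fix $\eps>0$. We index the members of $\cP_1$ by their discriminants.

There are countably many classes of forms. By hypothesis and \eqref{window}, for each $Q$ and $H$ the probability that $F_{Q,n}$ has a non-real zero in $\cS_H$ tends to $0$. By the Borel--Cantelli lemma we may pass to a subsequence along which, almost surely,
\begin{equation}\label{allreal}
\text{for each $Q$ and $H$, the zeros of $F_{Q,n}$ in $\cS_H$ are real for all large $n$.}
\end{equation}

Let $p$ run over the large primes for which $p^*=(-1)^{(p-1)/2}p$ has sign opposite to $d$, and put $D=dp^*$. The number of real characters of the class group is bounded in terms of $d$. The number $J_p$ of conjugate pairs of non-real characters satisfies $1\le J_p\le p^{1/2+o(1)}$. Let $\eta_p$ be the largest $\xi_\chi$ with $\chi$ non-real, and let $\chi_p$ attain it. Let $\psi_p$ be the real character attached to the factorization $D=d\cdot p^*$. Define the event
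$$\mathcal E_p:\qquad 0<\xi_d+\xi_{p^*}-\eta_p<\eps,\qquad\xi_\chi<\eta_p\ \text{ for all real }\chi\ne\psi_p.$$

Condition on the finitely many $\xi_{d'}$ with $d'\mid d$. The events $\mathcal E_p$ then depend on disjoint sets of variables, so they are independent. We have $0\le\eta_p\le\sqrt{2\log(4J_p)}$ with probability at least $1/4$. Given such an $\eta_p$, the condition on $\xi_{p^*}$ holds with probability at least $p^{-1/2-o(1)}$. Each other real character involves one further independent variable, so its condition holds with probability bounded below independently of $p$.

The sum of $p^{-1/2-o(1)}$ over the primes in a reduced class modulo $4$ diverges. Hence, almost surely, the number $S_x$ of $p\le x$ for which $\mathcal E_p$ occurs tends to infinity.

Apply \eqref{bessel} with $w_L=1/S_x$ if $L=L(s,\chi_p)$ for one of these $p$, and $w_L=0$ otherwise. Then
$$\sum_L\E|w_L|^2=\E\big(\mathbf 1_{S_x\ge1}/S_x\big)\to0.$$
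By subharmonicity, along a suitable sequence of $x$ we have $\sum w_LY_L\to1$ locally uniformly, almost surely. Thus the functions $f_{\chi_p}$ for which $\mathcal E_p$ occurs have no common zero.

Now fix a sample point and a zero $z_0$ of $f_d$. Choose $p$ such that $\mathcal E_p$ occurs and $f_{\chi_p}(z_0)\ne0$. Put
$$g_n=\frac{f_{d,n}f_{p^*,n}}{f_{\chi_p,n}},\qquad
\lambda_n=\frac{\lambda_{\chi_p,n}}{\lambda_{\psi_p,n}}=e^{-(\delta+o(1))V_n},$$
where $0<\delta<\eps$. For $Q$ of discriminant $dp^*$ we have, uniformly near $z_0$,
$$\frac{F_{Q,n}}{\psi_p(Q)\lambda_{\psi_p,n}f_{\chi_p,n}}=g_n+\lambda_n\big(2\Re(\psi_p\chi_p)(Q)+o(1)\big).$$
By Hurwitz's theorem and \eqref{allreal}, $z_0$ is real.

The character $\psi_p\chi_p$ is non-trivial. Its real part is therefore positive at the principal class and negative at some other class. Apply Lemma \ref{real} to these two classes, using \eqref{allreal}. For large $n$ the zeros of $g_n$ near $z_0$ are real, simple and at least $e^{-\eps V_n}$ apart. They include the zeros of $f_{d,n}$ near $z_0$.

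Let $N^*(T)$ count the zeros of the Dirichlet $L$-function attached to $d$ that are simple, critical, and at distance at least $e^{-\eps V}/\ell$ from all others. In the notation of \eqref{window}, we have shown that $\liminf\nu_n\ge n_d(H)$ almost surely. By Fatou's lemma and Theorem \ref{t4}(b), letting $H\to\infty$,
$$\liminf_{n\to\infty}\frac{N^*(T_n)}{T_n\log T_n}\ge\frac1{2\pi}.$$
This is the density of all the zeros. Since $V<\sqrt\sL$, part (i) follows.

\subsection{Proof of part (ii)}

By hypothesis, \eqref{window} and the Borel--Cantelli lemma, we may assume that the following holds almost surely. For every $\chi$, $H$ and $\eps>0$, the zeros of $f_{\chi,n}$ in $\cS_H$ are real, simple and at least $e^{-\eps V_n}$ apart once $n$ is large.

Fix $Q$ and a sample point. Let $\chi$ have the largest $\xi_\chi$ among the characters with $c_\chi(Q)\ne0$. Then, for some $\delta>0$,
$$\frac{F_{Q,n}}{c_\chi(Q)\lambda_{\chi,n}}=f_{\chi,n}+O(e^{-\delta V_n})\qquad\text{on }\cS_H.$$
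Let $z_0\in\cS_H$ be a zero of $f_\chi$ of order $\mu$, and take $\eps<\delta/\mu$. About each of the $\mu$ nearby zeros of $f_{\chi,n}$ draw the circle of radius $\frac13e^{-\eps V_n}$. On these circles $|f_{\chi,n}|\gg e^{-\mu\eps V_n}$. By Rouch\'e's theorem each circle contains exactly one zero of $F_{Q,n}$. This zero is simple, and it is real by symmetry.

Theorem \ref{t4}(b), Fatou's lemma and \eqref{window} now give $N_Q^{s,0}(T_n)\sim N_Q(T_n)$.\qed

\end{document}
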